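\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}

\title{Higher Fano manifolds and maps from a fixed ruled surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Fano manifold with nef second Chern character.  A theorem
of de Jong and Starr produces rational curves in spaces of rational
curves on $X$, and thus rational surfaces in $X$.  We give a simpler
proof, by counting maps to $X$ from one fixed ruled surface.
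\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

Mori's bend-and-break method gives a rational curve through every
point of a Fano manifold, \cite{Mori}.  De Jong and Starr found that a
condition on the second Chern character gives rational surfaces,
\cite{dJS}.  This note reproves their theorem by more elementary
means.

\begin{defn}
A Fano manifold $X$ is \emph{$2$-Fano} if the class
$\ch_2(T_X)=\frac12c_1(T_X)^2-c_2(T_X)$ has degree $\geq 0$ on all
surfaces in $X$.
\end{defn}

The ground field $k$ is algebraically closed, of any characteristic.
A nonconstant map $f:\PP^1\to X$ is \emph{free} if $f^*T_X$ is
globally generated, and \emph{birational} if it is birational to its
image.  A \emph{rational surface in $X$} is the closure of the image
of a generically finite map $\PP^2\dashrightarrow X$.  In
characteristic $0$ such a surface is itself birational to $\PP^2$, by
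Castelnuovo's theorem.

Let $M$ be an irreducible component, of positive dimension, of the
coarse moduli space of genus $0$ stable maps to $X$.  Denote by
$M^\circ\subset M$ the open set where the domain is irreducible, and
assume it is not empty.

\begin{thm}[de Jong and Starr] \label{thm-main}
Let $X$ be $2$-Fano.
\begin{enumerate}
\item[(i)] If $f$ is free and $[f]$ lies on a proper curve in
$M^\circ$, then $[f]$ lies on a rational curve in $M$.
\item[(ii)] If a general point of $M$ is free and birational and lies
on a proper curve in $M^\circ$, then there is a rational surface in
$X$ through a general point of $X$.
\end{enumerate}
\end{thm}

After a finite cover, a proper curve in $M^\circ$ is given by a ruled
surface $\pi:\Sigma\to C$ and a map $F:\Sigma\to X$.  De Jong and
Starr deform $C$ in the moduli stack, so that $\Sigma$ and $F$ vary
together.  They need an extension of the usual estimate for Hom schemes
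to the normal sheaf of a finite map, the Grothendieck-Riemann-Roch
formula of \cite{dJS3}, a finiteness statement comparing maps to the
stack with maps to $M$, and the argument of Miyaoka and Mori,
\cite{MM}.  Araujo and Castravet also construct rational surfaces
using Grothendieck-Riemann-Roch, \cite{AC}.  They work with minimal
rational curves through a general point, whose parameter space is
smooth, and do not treat (i) in general.

Our observation is that $\Sigma$ need not vary.  Denote by $T$ the
numerical class of the relative tangent bundle $T_\pi$ and by $\Phi$
the class of a fiber.  Define numbers $e$ and $a$ by
$$
F^*c_1(T_X)\equiv \tfrac{e}{2}\,T+a\Phi .
$$
Up to constants depending only on $e$, $\dim X$ and the genus of $C$,
Riemann-Roch on $\Sigma$ gives at least $a$ parameters for $F$, while
automorphisms of $\Sigma$ over $C$ account for at most $\lambda$ of
them whenever $T+\lambda\Phi$ is ample.  The next result says that we
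can take $\lambda<a$.

\begin{prop} \label{prop-ample}
Let $X$ be Fano.  Assume the restrictions of $F$ to the fibers of
$\pi$ are not all isomorphic, and one of them is free and birational.
Then $T+a\Phi$ is ample.
\end{prop}

Frobenius makes the difference $a-\lambda$ as large as we please, as
in \cite{Mori} and \cite{MM}, and a linear algebra argument then
breaks off a rational curve of bounded degree.  Neither the
obstruction theory of stable maps nor Grothendieck-Riemann-Roch is
needed, and no bend-and-break theorem is quoted.

Section~\ref{sec-pf} contains the whole proof.  Section~\ref{sec-ex}
illustrates the count in two examples, and Section~\ref{sec-spec} asks
whether Frobenius can be avoided.

\section{Proof of the theorem} \label{sec-pf}

We use two foundational results.
\begin{enumerate}
\item[(H)] For a morphism $F:\Sigma\to X$ of smooth projective
varieties,
$$
\dim_{[F]}\Hom(\Sigma,X)\geq h^0(F^*T_X)-h^1(F^*T_X).
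$$
The tangent space of $\Hom(\PP^1,X,0\mapsto x)$ at $f$ is
$H^0(f^*T_X(-1))$.  If $f$ is free, then $\Hom(\PP^1,X)$ is smooth at
$f$ and the evaluation map to $X$ is smooth along $\PP^1\times\{f\}$.
See \cite[I.2.16, II.1.7, II.3.5]{K}.
\item[(M)] For a closed subscheme of $\PP^N_S$, with $S$ affine and
Noetherian, the stack of genus $0$ stable maps of given degree and with
a given number of marked points is proper over $S$.  Its coarse moduli
space is projective over $S$.  See \cite[\S 2]{AO}.
\end{enumerate}
Put $n=\dim X$ and fix an embedding $X\subset\PP^N$.  Denote by $Y$
the coarse space of all unpointed genus $0$ stable maps to $X$ of the
same degree as those in $M$.  By (H), the point of a free map lies on
only one irreducible component of $Y$.

A \emph{family} is a $\PP^1$-bundle $\pi:\Sigma\to C$ over a smooth,
connected, projective curve, with a morphism $F:\Sigma\to X$ whose
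restrictions to the fibers are parametrized by $Y$.  Denote by $g$ the
genus of $C$ and by $\zeta:C\to Y$ the induced morphism.  Since $F$
contracts no fiber, $(\pi,F):\Sigma\to C\times X$ is finite.  The
family is \emph{good} if the restriction $f$ of $F$ to the fiber over
some point $c_0$ is free and birational.

The classes $T$ and $\Phi$ are a basis for the rational divisor
classes on $\Sigma$ modulo numerical equivalence, and
$$
T^2=\Phi^2=0,\qquad T\cdot\Phi=2,\qquad -K_\Sigma\equiv T+(2-2g)\Phi,
$$
cf.\ \cite[V.2]{H}.  So $A=F^*c_1(T_X)$ satisfies $A\cdot\Phi=e$,
$A\cdot T=2a$ and $A^2=2ea$.

\begin{proof}[Proof of Proposition~\ref{prop-ample}]
If $F(\Sigma)$ were a curve, every fiber would map to it with the same
degree as $f$, i.e., birationally, and $\zeta$ would be constant.  So
$F(\Sigma)$ is a surface, $A^2>0$, and $a>0$.  Also $e\geq 2$, because
$f$ is free and $df:\OO(2)\to f^*T_X$ is nonzero.  Now
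$$
T+a\Phi\equiv\tfrac{2}{e}\,A+\tfrac{e-2}{e}\,a\Phi .
$$
This is ample if $F$ is finite.  It is also ample if $e\geq3$, since
$(\pi,F)$ is finite.

So suppose $F$ contracts an irreducible curve to a point $x$.  Its
normalization $\Gamma$ maps onto $C$.  Pull the family back to
$\Gamma$ and trivialize it near a point over $c_0$, so that the
tautological section is $0$.  This gives maps
$f_\gamma\in\Hom(\PP^1,X,0\mapsto x)$, one of which is $f$.  Since
$\zeta$ is finite, the map $(\gamma,\alpha)\mapsto
f_\gamma\circ\alpha$, for $\alpha\in\Aut(\PP^1,0)$, has finite fibers.
Its source is irreducible of dimension $3$.  By (H),
$3\leq h^0(f^*T_X(-1))=e$.
\end{proof}

In the next lemma $X$ need only be smooth and projective.  All it uses
about $Y$ is that its closed points are the isomorphism classes of
stable maps, and that families of stable maps induce morphisms to $Y$.
Thus it also applies when $Y$ is a geometric fiber of the coarse space
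over a base $S$.

\begin{lem} \label{lem-bend}
For a good family with $\deg F^*\ch_2(T_X)\geq0$ and $T+\lambda\Phi$
ample,
$$
\dim_{[\zeta]}\Hom(C,Y)\ \geq\ a-\lambda+(e+n)(1-g)-2g-3 .
$$
\end{lem}

\begin{proof}
As in \cite{dJS}, freeness kills $H^2$.  Indeed, $F$ is free on a
general fiber, so every section of $F^*\Omega_X\otimes\omega_\Sigma$
vanishes there, and $h^2(F^*T_X)=0$ by Serre duality.  By (H) and
Riemann-Roch,
\begin{equation} \label{eq-hom}
\begin{split}
\dim_{[F]}\Hom(\Sigma,X)
&\geq \deg F^*\ch_2(T_X)-\tfrac12A\cdot K_\Sigma+n(1-g)\\
&\geq a+(e+n)(1-g).
\end{split}
\end{equation}

The connected component of $[F]$ in $\Hom(\Sigma,X)$ maps to
$\Hom(C,Y)$.  Let $F'$ be in the fiber over $[\zeta]$.  Then the finite
maps $(\pi,F)$ and $(\pi,F')$ have the same image in $C\times X$.  For
each of them, the fiber over a general point of
$\{c_0\}\times f(\PP^1)$ is one reduced point.  By Nakayama's lemma
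each is birational to the image, and so is its normalization.
Therefore $F'=F\circ\alpha$ for some $\alpha\in\Aut(\Sigma/C)$.  This
group scheme is of finite type, because it preserves an ample class,
and its Lie algebra is $H^0(T_\pi)$.  So the fiber over $[\zeta]$ has
dimension at most $h^0(T_\pi)$.

Bounding this is classical, cf.\ \cite{Mar}.  There is a section
$\sigma$ of $\pi$ with $\sigma^2\leq 2g$, \cite[V.2.9, V.2.12]{H}.  Its
normal bundle is $T_\pi|_\sigma$, so ampleness gives
$\sigma^2>-\lambda$.  It also gives $4\lambda=(T+\lambda\Phi)^2>0$.
The line bundles $T_\pi(-i\sigma)|_\sigma$ for $i=0,1,2$ have degrees
$\sigma^2$, $0$, $-\sigma^2$, and $T_\pi(-3\sigma)$ is negative on
fibers.  Hence
\begin{equation} \label{eq-aut}
h^0(T_\pi)\leq\sum_{i=0}^2h^0\bigl(T_\pi(-i\sigma)|_\sigma\bigr)
\leq|\sigma^2|+3\leq\lambda+2g+3 .
\end{equation}
Subtract \eqref{eq-aut} from \eqref{eq-hom}.
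\end{proof}

Fixing many points to bound the degree is the idea of \cite{MM}.
Breaking the curve at all of them at once is the idea of Jovinelly,
Lehmann and Riedl, and the next lemma is a variant of
\cite[Proposition 2.2]{JLR}.  They degenerate pointed stable maps.  We
use the familiar compactification by tuples of sections (quasimaps),
where each break is one linear condition.

\begin{lem} \label{lem-break}
Let $Y\subset\PP^r$ be any closed subscheme, let $\zeta:C\to Y$ be a
morphism of degree $h$, and let $B\subset C$ be a nonempty finite set.
If
$$
\dim_{[\zeta]}\Hom(C,Y)\geq g+(r+1)\#B,
$$
then a rational curve in $Y$ of degree at most $h/\#B$ meets
$\zeta(B)$.
\end{lem}

\begin{proof}
Put $L=\zeta^*\OO(1)$.  Denote by $P$ the projective space of tuples
$s\in H^0(C,L)^{r+1}$ such that, for every $b\in B$, the vector $s(b)$
lies in the line $\zeta(b)$.  The fiber through $[\zeta]$ of
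$$
\Hom(C,Y)\to\Pic(C)\times(\PP^r)^B,\qquad
\xi\mapsto(\xi^*\OO(1),\xi|_B),
$$
has dimension at least $\#B$.  Homogeneous coordinates define an
injective morphism from this fiber to $P$.  Denote its image by $Q$.
Each condition $s(b)=0$ is a hyperplane in $P$.  So the closure of $Q$
contains a tuple $s$ vanishing at every point of $B$.

Choose a smooth, connected, pointed curve $(D,0)$ and a morphism
$D\to P$ sending $0$ to $s$ and $D-\{0\}$ into $Q$.  This defines a map
$u:C\times D\dashrightarrow Y$ whose coordinates have finitely many
common zeros, all on $C\times\{0\}$.  Each $(b,0)$ is an isolated
common zero, so $u$ is not regular there.  Resolve $u$ by a sequence of
point blowups $W\to C\times D$.  The fiber $E_b$ over $(b,0)$ is a
connected union of rational curves.  Its image in $Y$ is not a point,
since otherwise $u$ would be regular at $(b,0)$.  The image contains
$\zeta(b)$, since $E_b$ meets the strict transform of $\{b\}\times D$.
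So some component of $E_b$ maps onto a rational curve through
$\zeta(b)$.

These are $\#B$ distinct components of the fiber of $W\to D$ over $0$.
On that fiber $u^*\OO(1)$ is nef of total degree $h$.  So one of them
has degree at most $h/\#B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(i) Since $M$ is the only component of $Y$ through $[f]$, it suffices
to find a rational curve in $Y$ through $[f]$.  If $f$ is not
birational, write $f=f_1\circ v$ with $f_1$ birational and
$v:\PP^1\to\PP^1$ of degree $m\geq2$.  The self-maps of degree $m$ form
an open subset of $\PP^{2m+1}$, so there is one, $v'$, outside the
$3$-dimensional orbit $v\circ\Aut(\PP^1)$.  The line joining $v$ and
$v'$ gives the required curve.

Now let $f$ be birational.  By properness of the stack, a finite cover
$C$ of an irreducible proper curve in $M^\circ$ through $[f]$ carries
the corresponding stable maps.  We take $C$ smooth and connected.  By
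Tsen's theorem the domains form a $\PP^1$-bundle.  So there is a good
family with $\zeta$ nonconstant and $\zeta(c_0)=[f]$.  Since $X$ is
$2$-Fano, $\deg F^*\ch_2(T_X)\geq0$.  By Proposition~\ref{prop-ample}
and openness of the ample cone, $T+\lambda\Phi$ is ample for some
rational number $\lambda<a$.

The data $X\subset\PP^N$, $C$, $c_0$, $\pi$ and $F$ are defined over
$S=\Spec R$ for a finitely generated subring $R\subset k$.  After
shrinking $S$, in every geometric fiber $X$ is smooth and connected,
$(\pi,F)$ is a good family, and $T+\lambda\Phi$ is ample.  Let
$Y_S\subset\PP^r_S$ be the coarse space from (M), and let
$\zeta_S:C_S\to Y_S$ be the induced morphism.  Since $k$ is flat over
$R$, the base change of $Y_S$ to $k$ is $Y$.  The numbers $g$, $e$,
$a$, $\deg F^*\ch_2(T_X)$ and $h=\deg\zeta^*\OO(1)>0$ are the same in
all fibers.  Fix an integer
$$
\delta>\frac{(r+1)h}{a-\lambda}.
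$$
Denote by $Z\subset Y_S$ the locus swept out by rational curves of
degree at most $\delta$ in the geometric fibers.  It is closed, being
the union of the images of the proper stacks $\Mbar_{0,1}(Y_S/S,i)$
for $1\leq i\leq\delta$.  It suffices to prove that the open set
$U=C_S-\zeta_S^{-1}(Z)$ is empty.

If not, $U$ meets the fiber over a closed point of $S$, whose residue
field $\mathbb{F}$ is finite.  Work over $\overline{\mathbb{F}}$.  For
$q$ a power of $\#\mathbb{F}$, pull back the family by the Frobenius
endomorphism $\phi:C\to C$ of degree $q$.  The new ruled surface is
finite of degree $q$ over the old one, $T$ pulls back to $T$, and
$\Phi$ pulls back to $q\Phi$.  So Lemma~\ref{lem-bend} applies with the
same $g$ and $e$, and with $qa$ and $q\lambda$ in place of $a$ and
$\lambda$.  Choose $B\subset\phi^{-1}(U)$ with
$\#B=\lceil qh/\delta\rceil$.  By the choice of $\delta$, for $q$ large
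$$
\dim_{[\zeta\circ\phi]}\Hom(C,Y)\geq q(a-\lambda)+(e+n)(1-g)-2g-3
\geq g+(r+1)\#B .
$$
By Lemma~\ref{lem-break}, a rational curve of degree at most
$qh/\#B\leq\delta$ meets $\zeta(\phi(B))$.  This contradicts
$\phi(B)\subset U$.

(ii) Let $V\subset M$ be a dense open set of points satisfying the
hypothesis.  These points are free, so $V$ is open in $Y$, and by (H)
the curves it parametrizes cover a dense open subset of $X$.  It
suffices to put each of them in a rational surface.

For $[f]\in V$, part (i) gives a nonconstant morphism $\PP^1\to M$
sending $0$ to $[f]$.  Birational maps from $\PP^1$ have trivial
automorphism group scheme, so the open subset of $Y$ parametrizing them
carries a universal family.  Pull this back to a neighborhood of $0$ in
$\PP^1$.  The total space is rational by Tsen's theorem.  Its image in
$X$ contains $f(\PP^1)$.  The image has dimension $2$, because
nonisomorphic birational maps have different images.
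\end{proof}

\section{Examples} \label{sec-ex}

Fixing $\Sigma$ does lose deformations.  Let $X=\PP^2$, so that the
space of lines $Y$ is the dual plane.  Pull back a pencil of lines by a
map $\PP^1\to\PP^1$ of degree $q$.  Then $\Sigma$ is the Hirzebruch
surface with a section of square $-q$.  Here $e=3$, $a=3q/2$, and
$T+\lambda\Phi$ is ample exactly when $\lambda>q$.  The count in the
proof of Lemma~\ref{lem-bend} is
$$
\chi(F^*T_X)-h^0(T_\pi)=(3q+5)-(q+2)=2q+3 .
$$
This is the dimension of the space of degree $q$ maps from $\PP^1$ to
lines in $Y$.  The estimate of \cite{dJS} gives $3q+2$, the dimension
of the space of all degree $q$ maps to $Y$.  For the theorem, only
linear growth in $q$ matters.

Proposition~\ref{prop-ample} fails if $-K_X$ is merely nef and big.
Let $X=\Sigma$ be the Hirzebruch surface with a section of square $-2$,
and let $F$ be the identity.  Then $e=a=2$, and $T+a\Phi\equiv-K_X$ has
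degree $0$ on that section.

\section{Speculation} \label{sec-spec}

Guo and Xie have proved the criterion of Miyaoka and Mori for smooth
varieties in characteristic $0$ with jets in place of Frobenius,
\cite{GX}.  Their theorem does not apply directly to $M$, which may be
singular where $\zeta(C)$ passes through nonfree maps.  Can jets of
maps from a fixed ruled surface, together with
Proposition~\ref{prop-ample}, prove Theorem~\ref{thm-main} without
reduction modulo $p$?

\end{document}
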